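\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\nb}{|||\beta|||}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Fisher--Hartwig asymptotics]
{A short proof of the asymptotics of a Toeplitz determinant
with Fisher--Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ehrhardt and of Deift, Its and Krasovsky on
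Toeplitz determinants with Fisher--Hartwig singularities, for the whole range of complex
parameters in that theorem. Conjugating the Borodin--Okounkov operator by a smooth matrix
function splits the determinant into explicit one-singularity determinants and a Fredholm
determinant close to $1$. The argument needs less smoothness of the regular part of the
symbol than that of Deift, Its and Krasovsky, and gives a smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $C$ the unit circle, and by $f_k$ the Fourier coefficients of a function
$f\in L^1(C)$. This paper concerns the behavior, for large $n$, of the Toeplitz determinant
\[
D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1}
\]
when the symbol is of Fisher--Hartwig type \cite{FH}:
\begin{equation}\label{f}
f(z)=e^{V(z)}\prod_{j=0}^m\varphi_j(z),\qquad
\varphi_j(z)=(1-z/z_j)^{a_j}(1-z_j/z)^{b_j}.
\end{equation}
Here the powers are principal, and
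\[
z_j=e^{i\theta_j},\quad 0\le\theta_0<\dots<\theta_m<2\pi,\qquad
a_j=\al_j+\bt_j,\quad b_j=\al_j-\bt_j,\quad \Re\al_j>-\tfrac12 .
\]
Equivalently,
\begin{equation}\label{phi}
\varphi_j(e^{i\theta})=|e^{i\theta}-z_j|^{2\al_j}e^{i\bt_j(\theta-\theta_j-\pi)},
\qquad \theta_j<\theta<\theta_j+2\pi,
\end{equation}
so that \eqref{f} is the symbol (1.2) of \cite{DIK}. We write $V=V_-+V_0+V_+$, where $V_+$
and $V_-$ collect the positive and the negative powers of $z$ in the Fourier series, and set
\[
\nb=\max_{j,k}|\Re\bt_j-\Re\bt_k|,\qquad
\eta=\sum_{j=0}^m\bigl[(\Im\al_j)^2+(\Re\bt_j)^2\bigr].
\]

The asymptotics of $D_n(f)$ were established by Widom \cite{W} for $\bt_j=0$, by Basor
\cite{B1} for $\Re\bt_j=0$, and by B\"ottcher and Silbermann \cite{BS} for
$|\Re\al_j|,|\Re\bt_j|<1/2$. Ehrhardt \cite{E} reached the range $\nb<1$ for
$V\in C^\infty$. Deift, Its and Krasovsky \cite{DIK} gave a second proof, which allows $V$
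of finite smoothness; see \cite{DIKrev} for the history. Two recent approaches go in other
directions and do not cover this theorem. Chhaibi, M\'eliot, Najnudel and Nikeghbali
\cite{CMNN} treat all circular beta ensembles, but admit genuine jumps only when they are
small. Bradinoff and Duits \cite{BD} obtain bounds, rather than the asymptotic formula, for a
wider class of symbols.

Our purpose is to give a short proof of the following statement.

\begin{theorem}\label{main}
Let $f$ be given by \eqref{f}, with $\Re\al_j>-1/2$, $\al_j\pm\bt_j\ne-1,-2,\dots$ for all
$j$, and $\nb<1$. Suppose that
\begin{equation}\label{smooth}
\sum_{k=-\infty}^\infty|k|^s|V_k|<\infty\qquad\text{for some } s>1+\eta .
\end{equation}
Then, as $n\to\infty$,
\begin{equation}\label{as}
D_n(f)=e^{nV_0}\,\cE(V)\prod_{j=0}^m
\left[n^{\al_j^2-\bt_j^2}\frac{G(1+\al_j+\bt_j)G(1+\al_j-\bt_j)}{G(1+2\al_j)}\right]
(1+o(1)),
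\end{equation}
where $G$ is the Barnes function and
\begin{multline}\label{E}
\cE(V)=\exp\Bigl[\sum_{k=1}^\infty kV_kV_{-k}
-\sum_{j=0}^m\bigl(b_jV_+(z_j)+a_jV_-(z_j)\bigr)\Bigr]\\
\times\prod_{j<k}|z_j-z_k|^{2(\bt_j\bt_k-\al_j\al_k)}
e^{i(\theta_k-\theta_j-\pi)(\al_j\bt_k-\al_k\bt_j)} .
\end{multline}
For every $\ep>0$, the term $o(1)$ in \eqref{as} is
\begin{equation}\label{err}
O\bigl(n^{-1}+n^{2\nb-2}+n^{1+\eta-s+\ep}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{DIK} is \eqref{as} under the stronger assumption
$s>(1+\eta)/(1-\nb)$. The error term $O(n^{\nb-1})$, obtained there for sufficiently smooth
$V$, follows from \eqref{err} as soon as $s>2+\eta-\nb$.
\end{remark}

\begin{remark}
A point with $\al_j=\bt_j=0$ affects neither side of \eqref{as}, so it may be deleted before
$\nb$ is computed (if all points are of this kind, keep one). This accounts for the
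convention on $z_0=1$ in \cite{DIK}.
\end{remark}

The proof runs as follows. We first move the singularities slightly off the circle. The
Borodin--Okounkov identity then expresses $D_n(f)$ through the function $z^{-n}f_-/f_+$,
where $f_\pm$ are the Wiener--Hopf factors. The key observation is that the matrix functions
\[
\diag(f_-/f_+,1,\dots,1)\qquad\text{and}\qquad
\diag(\varphi_{0,-}/\varphi_{0,+},\dots,\varphi_{m,-}/\varphi_{m,+})
\]
differ only by left and right factors which stay smooth when the singularities return to the
circle. By an identity of Section \ref{ident}, the quotient $D_n(f)/\prod_jD_n(\varphi_j)$ is
therefore an explicit constant times $\det(I+\De K)$. The operator $K$ does not depend on
$n$ and has summable entries, while $\De$ involves each $\varphi_j$ separately. In Section
\ref{op} we express $\De$ through orthogonal polynomials, and in Section \ref{pure} we
estimate it by means of a Rodrigues formula. In Section \ref{proof} we conclude that
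$\det(I+\De K)$ is close to $1$.

All admissible $\al_j$, $\bt_j$ are treated at once. We need no Riemann--Hilbert analysis,
differential identities or continuation in the parameters, as in \cite{DIK}, and no theory
of Toeplitz operators with singular symbols, as in \cite{BS,E}. Apart from basic facts on
trace class operators, we use only the Borodin--Okounkov identity for analytic symbols,
Heine's formula, and three classical formulae for special functions.

Several ideas come from earlier work. Reduction to pure singularities is Basor's
localization \cite{B2}, developed in \cite{BS,E}. Basor and Widom \cite{BW2} applied the
Borodin--Okounkov identity to a regularized pure singularity. Fredholm determinants built
from local models appear in the work of Cafasso, Gavrylenko and Lisovyy \cite{CGL} on tau
functions. The matrix $Z_1$ of Section \ref{proof} is a version of the rotation trick of
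$K$-theory. Two devices are taken from \cite{DIK}: the conjugation by a power of $n$ that
centers the $\Re\bt_j$, and the truncation of $V$ with the help of Heine's formula. The
ingredient that appears to be new is the exact formula \eqref{exact}, together with its
entrywise estimate.

Throughout, $\|\cdot\|$ is the operator norm of a finite matrix, and $c$ denotes positive
constants that may change from line to line.

\section{Determinant identities}\label{ident}

We identify $L^2=L^2(C;\mathbb C^d)$ with $\ell^2(\mathbb Z;\mathbb C^d)$ by Fourier
expansion, and let matrix functions act by multiplication. Let $P$ be the projection onto
the powers $z^k$, $k\ge0$, and $Q=I-P$. For a smooth matrix function $X$,
\begin{equation}\label{comm}
[P,X]_{kl}=\begin{cases}\pm X_{k-l},&\text{if exactly one of $k,l$ is negative},\\
0,&\text{otherwise}.\end{cases}
\end{equation}
These entries are absolutely summable, so $[P,X]$ is trace class.

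Given a smooth function $\si:C\to GL_d(\mathbb C)$, define on $L^2\oplus L^2$
\[
N=\begin{pmatrix}0&\si^{-1}\\ \si&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}Q&0\\0&P\end{pmatrix}.
\]
Then $N^2=I$, and $\Pi N\Pi$ is trace class. Put
\[
\tau(\si)=\det(I+\Pi N\Pi)=\det(I-P\si Q\si^{-1}P).
\]

We call a scalar symbol $g$ \emph{regular} if $g=e^U$, where $U$ is analytic near $C$ and
$U_0=0$. We then write $g_\pm=e^{U_\pm}$. The identity of Geronimo--Case and
Borodin--Okounkov \cite{GC,BO} (short proofs are in \cite{BW1}) states that for regular $g$
and $n\ge1$,
\begin{equation}\label{BO}
D_n(g)=E(g)\,\tau(z^{-n}g_-/g_+),\qquad E(g)=\exp\sum_{k=1}^\infty kU_kU_{-k}.
\end{equation}
Indeed, for $\si=z^{-n}g_-/g_+$ the operator $P\si Q\si^{-1}P$ has the usual kernel
$\sum_{t\ge1}(g_-/g_+)_{n+k+t}(g_+/g_-)_{-n-l-t}$, $k,l\ge0$.

The next lemma shows how $\tau$ changes when $\si$ is multiplied by smooth factors.

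\begin{lemma}\label{change}
If $\tau(\si)\ne0$, then $\De=(N+\Pi)^{-1}$ exists. For any smooth
$Z_1,Z_2:C\to GL_d(\mathbb C)$,
\[
\tau(Z_2\si Z_1^{-1})=\tau(\si)\det(I+\De K),\qquad
K=Z^{-1}[\Pi,Z],\quad Z=\begin{pmatrix}Z_1&0\\0&Z_2\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Let $\Pi'=I-\Pi$. We have
\begin{equation}\label{fact}
I+\Pi N=(I+\Pi N\Pi')(I+\Pi N\Pi),
\end{equation}
and the first factor has the inverse $I-\Pi N\Pi'$. Hence $I+\Pi N$ is invertible. Since
$N+\Pi=(I+\Pi N)N$, we get $\De=N(I+\Pi N)^{-1}$.

Replacing $\si$ by $Z_2\si Z_1^{-1}$ turns $N$ into $ZNZ^{-1}$. Therefore
\[
\tau(Z_2\si Z_1^{-1})=\det(I+\wh\Pi N\wh\Pi),\qquad \wh\Pi=Z^{-1}\Pi Z=\Pi+K,
\]
where $\wh\Pi$ is a projection and $K$ is trace class. Let $N_t$ be the compression of $N$
to the powers $z^k$, $|k|\le t$. As $t\to\infty$, $N_t\to N$ and $N_t^*\to N^*$ strongly,
and $\Pi N_t\Pi\to\Pi N\Pi$ in trace norm. It follows that
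$\wh\Pi N_t\wh\Pi\to\wh\Pi N\wh\Pi$ in trace norm. By \eqref{fact} for $N_t$, the operator
$\De_t=N_t(I+\Pi N_t)^{-1}$ exists for large $t$ and tends strongly to $\De$. Since $N_t$
has finite rank,
\[
\det(I+\wh\Pi N_t\wh\Pi)=\det(I+\Pi N_t+KN_t)=\det(I+\Pi N_t\Pi)\det(I+\De_tK).
\]
Now let $t\to\infty$.
\end{proof}

\section{Orthogonal polynomials and the resolvent}\label{op}

Let $g$ be a regular symbol with $D_{n-1}(g)D_n(g)\ne0$, $n\ge2$, and let
$\si=z^{-n}g_-/g_+$. By \eqref{BO}, the operator $\De$ of Lemma \ref{change} exists. In this
section we compute its $2\times2$ blocks $\De_{kl}$, $k,l\in\mathbb Z$. The result is a
formula of Christoffel--Darboux type (cf.\ \cite{GC,BDR}).

There is a unique monic polynomial $\Phi=\Phi^{(n)}$ of degree $n$ with $(g\Phi)_k=0$ for
$0\le k<n$, and $h_n:=(g\Phi)_n=D_{n+1}(g)/D_n(g)$. Write
\[
g\Phi=y_-+z^ny_+,
\]
where $y_-$ contains only negative and $y_+$ only nonnegative powers of $z$, and set
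\begin{equation}\label{uv}
u^{(n)}=g_+\Phi-y_-/g_-,\qquad v^{(n)}=z^{-n}g_-\Phi-y_+/g_+ .
\end{equation}
A tilde marks the same objects for the symbol $\wt g(z)=g(1/z)$, which has the same Toeplitz
determinants. Define
\begin{equation}\label{M}
\sum_{k\in\mathbb Z}M_kz^k=
\begin{pmatrix}
h_{n-1}^{-1}\,\wt v^{(n-1)}(1/z)&u^{(n)}(z)\\[2pt]
h_{n-1}^{-1}\,z^{-1}\wt u^{(n-1)}(1/z)&v^{(n)}(z)
\end{pmatrix}.
\end{equation}
Let $J=\diag(1,-1)$, and let $X^\#$ be the $2\times2$ matrix $X$ with its two diagonal
entries interchanged.

\begin{lemma}\label{res}
For all $k,l\in\mathbb Z$,
\begin{equation}\label{rec}
\De_{k,0}=M_k,\qquad \De_{k,l+1}-\De_{k-1,l}=M_kJM_{-1-l}^\# .
\end{equation}
Consequently $\De_{kl}-M_{k-l}$ is a sum of $|l|$ terms $\pm M_tJM_{t'}^\#$ with
$|t|,|t'|\le|k|+|l|$.
\end{lemma}

\begin{proof}
Write $u=u^{(n)}$, $v=v^{(n)}$. From \eqref{uv},
\[
Qu=-y_-/g_-,\qquad \si^{-1}v=y_-/g_-,\qquad \si u=y_+/g_+,\qquad Pv=1-y_+/g_+ .
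\]
Thus
\begin{equation}\label{col}
Qu+\si^{-1}v=0,\qquad \si u+Pv=1,
\end{equation}
which says that $(u,v)^T=\De\,(0,1)^T$. Next, write \eqref{col} for $\wt g$ and $n-1$, and
replace $z$ by $1/z$. The function $\si$ in \eqref{col} then becomes $(z\si)^{-1}$. For
$u'=\wt v^{(n-1)}(1/z)$ and $v'=z^{-1}\wt u^{(n-1)}(1/z)$ we obtain
\[
\si u'+Pv'=0,\qquad Qu'+\si^{-1}v'=1-u'_0=h_{n-1}.
\]
Hence $(u',v')^T=h_{n-1}\De\,(1,0)^T$, and $\De_{k,0}=M_k$.

The operator $N$ commutes with multiplication by $z$, so $[\De,z]=-\De[\Pi,z]\De$. The only
nonzero block of $[\Pi,z]$ is $-J$, in position $(0,-1)$. Therefore
\[
\De_{k,l+1}-\De_{k-1,l}=\De_{k,0}\,J\,\De_{-1,l}.
\]
The map $(X_{kl})\mapsto(X^\#_{-1-l,-1-k})$ reverses products and fixes $I$ and $N+\Pi$. It
therefore fixes $\De$, and $\De_{-1,l}=M_{-1-l}^\#$. This proves \eqref{rec}. The last
assertion follows by summing \eqref{rec} along a diagonal.
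\end{proof}

Each of the four terms in \eqref{uv} is a product of two power series in $z$, or of two power
series in $1/z$. Its $k$th coefficient is thus a sum of at most $|k|+1$ products of
coefficients of $\Phi$, $g\Phi$ and $g_\pm^{\pm1}$. In particular, \eqref{M} also defines
$M_k$ for the singular symbol considered next.

\section{Asymptotics for a pure singularity}\label{pure}

Fix $a=\al+\bt$ and $b=\al-\bt$ with $\Re\al>-1/2$ and $a,b\ne-1,-2,\dots$, and put
\[
\La=\diag(n^{\Re\bt},n^{-\Re\bt}).
\]
We use the rising and falling factorials $(\mu)_k=\mu(\mu+1)\cdots(\mu+k-1)$ and
$[\mu]_k=\mu(\mu-1)\cdots(\mu-k+1)$. Formula \eqref{Dpure} below is due to B\"ottcher and
Silbermann \cite{BS}, and the polynomials are those of Askey \cite{A}. We derive what we need.

\begin{lemma}\label{one}
Let $g=g_+g_-$, where $g_+=(1-z)^a$ and $g_-=(1-1/z)^b$. Then $D_n(g)\ne0$ for all $n$, and
\begin{equation}\label{Dpure}
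D_n(g)=\frac{G(1+a)G(1+b)}{G(1+a+b)}\,n^{ab}\bigl(1+O(1/n)\bigr).
\end{equation}
The coefficients of $\Phi^{(n)}$ are bounded by a fixed power of $n$, and for large $n$
\begin{equation}\label{Mest}
\|\La M_k\La^{-1}\|\le c/n,\qquad |k|\le n/5 .
\end{equation}
\end{lemma}

\begin{proof}
The function $g=(-z)^{-b}(1-z)^{a+b}$ is analytic off $[0,\infty)$. Put $W=(1-z)^ng$ and
\[
\Phi=\frac{(-1)^n}{(a+1)_n}\,\frac{z^n}{g}\,\frac{d^nW}{dz^n}.
\]
By the Leibniz rule, $\Phi$ is a polynomial of degree at most $n$. The operator
$z^n(d/dz)^n$ multiplies $z^\mu$ by $[\mu]_n$. We apply it to the expansions of $W$ at
infinity, at zero, and on the circle. With $x=1/z$, the first two give
\begin{align}
z^{-n}\Phi&=\frac{(1-x)^{-a-b}}{(a+1)_n}
\sum_{k\ge0}\frac{(-a-b-n)_k}{k!}\,[a+n-k]_n\,x^k,\label{inf}\\
\Phi&=\frac{(-1)^n(1-z)^{-a-b}}{(a+1)_n}
\sum_{k\ge0}\frac{(-a-b-n)_k}{k!}\,[k-b]_n\,z^k.\label{zero}
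\end{align}
On the circle, the derivatives of $W$ of order less than $n$ vanish at $z=1$, and the $n$th
is integrable. So the Fourier series may be differentiated termwise. The coefficients $W_k$
are given by the beta integral \cite[5.12.6]{DLMF}, and we get
\begin{equation}\label{circ}
(g\Phi)_k=\frac{(-1)^n[k]_n}{(a+1)_n}\,W_k,\qquad
W_k=\frac{(-1)^k\,\Gamma(1+a+b+n)}{\Gamma(1+a+n-k)\Gamma(1+b+k)} .
\end{equation}

By \eqref{inf}, $\Phi$ is monic of degree $n$. By \eqref{circ}, $(g\Phi)_k=0$ for
$0\le k<n$, and
\[
h_n=(g\Phi)_n=\frac{\Gamma(n+1)\Gamma(n+1+a+b)}{\Gamma(n+1+a)\Gamma(n+1+b)}\ne0,
\qquad h_n=1+O(1/n).
\]
These polynomials triangularize the Toeplitz matrix. Hence $\Phi=\Phi^{(n)}$ and
\[
D_n(g)=\prod_{k=0}^{n-1}h_k=\frac{G(1+a)G(1+b)}{G(1+a+b)}\cdot
\frac{G(n+1)G(n+1+a+b)}{G(n+1+a)G(n+1+b)} .
\]
The asymptotics of $G$ \cite[5.17.5]{DLMF} now give \eqref{Dpure}. For $k\le n$, the $k$th
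coefficient of the sum in \eqref{inf}, divided by $(a+1)_n$, equals
\[
\frac{(-a)_k}{k!}\prod_{t=n-k+1}^n\Bigl(1+\frac b{a+t}\Bigr).
\]
This is bounded by a fixed power of $n$, and so are the coefficients of $\Phi$.

It remains to prove \eqref{Mest}. Let
$F(\gamma,\mu;\nu;x)=\sum_k\frac{(\gamma)_k(\mu)_k}{k!\,(\nu)_k}x^k$ and
\[
\rho_n=(b)_n/(a+1)_n=O(n^{-1-2\Re\bt}).
\]
Comparing consecutive coefficients in \eqref{inf}--\eqref{circ}, we find the four terms of
\eqref{uv}. For large $n$, and up to terms of order greater than $n/4$ in $z$ or in $x=1/z$,
\begin{equation}\label{four}
\begin{aligned}
z^{-n}g_-\Phi&=(1-x)^{-a}F(-a,-a-b-n;-a-n;x),\\
y_+/g_+&=h_n\,(1-z)^{-a}F(-a,n+1;n+1+b;z),\\
g_+\Phi&=\rho_n\,(1-z)^{-b}F(1-b,-a-b-n;1-b-n;z),\\
y_-/g_-&=-h_n\rho_{n+1}\,x(1-x)^{-b}F(1-b,n+1;n+2+a;x).
\end{aligned}
\end{equation}
All four are estimated by Pfaff's transformation \cite[15.8.1]{DLMF},
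\begin{equation}\label{pf}
(1-x)^\gamma F(\gamma,\nu-\delta;\nu;x)=F\Bigl(\gamma,\delta;\nu;\frac x{x-1}\Bigr).
\end{equation}
Let $\gamma,\delta$ be fixed, $|\nu|\ge3n/4$ and $1\le k\le n/4$. Then
$|(\nu)_l|\ge(n/2)^l$ for $l\le k$, so the coefficient of $x^k$ in \eqref{pf} has modulus at
most
\[
\sum_{l=1}^k\frac{|(\gamma)_l(\delta)_l|}{l!\,|(\nu)_l|}\binom{k-1}{l-1}
\le\frac2n\sum_{l=1}^\infty\frac{|(\gamma)_l(\delta)_l|}{l!\,(l-1)!}\,2^{1-l}\le\frac cn .
\]
The first two lines of \eqref{four} are of the form \eqref{pf} with
$(\gamma,\delta)=(-a,b)$. Together with $h_n=1+O(1/n)$, this gives $v^{(n)}_k=O(1/n)$ for
$|k|\le n/4$. In the last two lines $(\gamma,\delta)=(1-b,1+a)$, and there is an extra factor
$(1-z)^{-1}$ or $x(1-x)^{-1}$. This factor replaces the coefficients of \eqref{pf} by their
partial sums, which are bounded. Hence $u^{(n)}_k=O(n^{-1-2\Re\bt})$ for $|k|\le n/4$.
Passing to $\wt g$ interchanges $a$ and $b$, that is, changes the sign of $\bt$. Now
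\eqref{Mest} follows from \eqref{M}.
\end{proof}

\begin{proposition}\label{Dest}
Let $|\zeta|=1$ and $g(z,r)=(1-rz/\zeta)^a(1-r\zeta/z)^b$. There are constants $c,L>0$, and
for every large $n$ a number $r_n<1$, such that for $r_n<r<1$ the operator $\De$ of the
regular symbol $g(\cdot,r)$ exists and
\[
\|\La\De_{kl}\La^{-1}\|\le
\begin{cases}c/n,&|k|+|l|\le n/5,\\ c\,(|k|+|l|)^L,&|k|+|l|>n/5.\end{cases}
\]
\end{proposition}

\begin{proof}
A rotation of the circle multiplies the entries of $\De$ by numbers of modulus one, so let
$\zeta=1$. For $r\ge1/2$ and $z\in C$,
\begin{equation}\label{dom}
|g(z,r)|\le c\,|1-rz|^{2\Re\al}\le c\,\bigl(1+|1-z|^{2\Re\al}\bigr).
\end{equation}
Hence $g(\cdot,r)\to g(\cdot,1)$ in $L^1$ as $r\to1$. Fix $n$. For $r$ near $1$ we have
$D_{n-1}D_n\ne0$, and $\Phi^{(n)}$, $\wt\Phi^{(n-1)}$, $h_{n-1}$ and each $M_k$ tend to their
values at $r=1$. We can thus choose $r_n$ so that, for $r_n<r<1$, the estimate \eqref{Mest}
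and the bound on the coefficients of the two polynomials persist, and $|h_{n-1}|\ge1/2$. The
coefficients of $g_\pm(\cdot,r)^{\pm1}$ grow at most polynomially, and the $L^1$ norm of
$g(\cdot,r)$ is bounded, both uniformly in $r$. So \eqref{uv} and \eqref{M} give
\[
\|\La M_k\La^{-1}\|\le c\,(n+|k|)^{L'},\qquad k\in\mathbb Z,
\]
with $c,L'$ independent of $n$ and $r$.

Conjugation by $\La$ fixes $J$ and commutes with $\#$. By Lemma \ref{res},
\[
\|\La\De_{kl}\La^{-1}\|\le\kappa+|l|\kappa^2,\qquad
\kappa=\max_{|t|\le|k|+|l|}\|\La M_t\La^{-1}\|,
\]
and both estimates follow, with $L=2L'+1$.
\end{proof}

\section{Separation of singularities. Proof of Theorem \ref{main}}\label{proof}

Since $D_n(e^{V_0}g)=e^{nV_0}D_n(g)$, we assume that $V_0=0$.

\subsection{An exact formula}
Let $V$ be a trigonometric polynomial. For $1/2<r<1$ introduce the regular symbols
\[
\varphi_j(z,r)=(1-rz/z_j)^{a_j}(1-rz_j/z)^{b_j},\qquad
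f(z,r)=e^{V(z)}\prod_{j=0}^m\varphi_j(z,r),
\]
and put
\[
\psi_j=(1-rz_j/z)^{b_j}(1-rz/z_j)^{-a_j},\qquad \psi=\psi_0\psi_1\cdots\psi_m .
\]
We apply Lemma \ref{change} with $d=m+1$ to
\[
\si=z^{-n}\diag(\psi_0,\dots,\psi_m),\qquad
\wh\si=z^{-n}\diag(e^{V_--V_+}\psi,1,\dots,1).
\]

Choose disjoint closed arcs centered at the points $z_j$. Fix a smooth function
$Z_1:C\to GL_{m+1}(\mathbb C)$ which, on the $j$th arc, equals the permutation matrix that
exchanges the coordinates $0$ and $j$ (the identity if $j=0$). It exists because
$GL_{m+1}(\mathbb C)$ is connected. Define
\[
Y=\diag(\psi,1,\dots,1)\,Z_1\diag(\psi_0,\dots,\psi_m)^{-1},\qquad
Z_2=\diag(e^{V_--V_+},1,\dots,1)\,Y .
\]
Then $\wh\si=Z_2\si Z_1^{-1}$. On the $j$th arc, $Y$ has one nonzero entry in each row and
column, and these entries are $\psi/\psi_j$ and $1/\psi_k$, $k\ne j$. None of them involves
$\psi_j$. Therefore
\begin{equation}\label{Y}
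\text{every derivative of $Y$ and of $Y^{-1}$ is bounded on $C$, uniformly in $r$.}
\end{equation}

For a diagonal matrix function, $\tau$ is the product of its values at the diagonal entries,
and $\tau(z^{-n})=1$. So \eqref{BO} and Lemma \ref{change} give, for large $n$ and $r$
sufficiently close to $1$ (depending on $n$),
\begin{equation}\label{exact}
D_n(f(\cdot,r))=\cE_r(V)\,\det(I+\De K)\prod_{j=0}^mD_n(\varphi_j(\cdot,r)).
\end{equation}
Here $K=Z^{-1}[\Pi,Z]$, the operator $\De$ is the direct sum of the operators $\De^{(j)}$ of
the symbols $\varphi_j(\cdot,r)$, and
$\cE_r(V)=E(f(\cdot,r))/\prod_jE(\varphi_j(\cdot,r))$.

The Fourier coefficients of $\log\varphi_j(\cdot,r)$ with indices $k$ and $-k$, $k\ge1$, are
$-a_jr^kz_j^{-k}/k$ and $-b_jr^kz_j^k/k$. Hence
\[
\cE_r(V)=\exp\Bigl[\sum_{k\ge1}kV_kV_{-k}
-\sum_j\bigl(b_jV_+(rz_j)+a_jV_-(z_j/r)\bigr)\Bigr]
\prod_{j\ne k}(1-r^2z_k/z_j)^{-a_jb_k}.
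\]
For $j<k$ we have $1-(z_k/z_j)^{\pm1}=|z_j-z_k|e^{\pm i(\theta_k-\theta_j-\pi)/2}$, and
\[
a_jb_k+a_kb_j=2(\al_j\al_k-\bt_j\bt_k),\qquad a_kb_j-a_jb_k=2(\al_j\bt_k-\al_k\bt_j).
\]
Thus $\cE_r(V)$ tends to the constant $\cE(V)$ of \eqref{E} as $r\to1$.

\subsection{Polynomial $V(z)$ of growing degree}

\begin{proposition}\label{poly}
Let $\al_j,\bt_j$ be as in Theorem \ref{main}. Fix $0<\ep<1$ and $R>0$, and put
$p=n^{1-\ep}$. Then \eqref{as} holds with the error term $O(n^{-1}+n^{2\nb-2})$, uniformly
for trigonometric polynomials $V$ of degree at most $p$ with $V_0=0$ and
$\sum_k|k||V_k|\le R$.
\end{proposition}

\begin{proof}
The constants below do not depend on $n$, $r$ or $V$. Let $L$ serve in Proposition
\ref{Dest} for all $j$, and set
\[
w_k=(1+|k|/p)^S,\qquad S=(L+1)/\ep .
\]

\emph{Estimate of $\De$.} If $t=|k|+|l|>n/5$, then
$w_kw_l\ge(t/n)^Sn^{L+1}\ge c\,n\,t^L$. So Proposition \ref{Dest} shows that, for all $k,l$,
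\begin{equation}\label{Dw}
\De^{(j)}_{kl}=\frac{w_kw_l}{n}
\begin{pmatrix}O(1)&O(n^{-2\Re\bt_j})\\O(n^{2\Re\bt_j})&O(1)\end{pmatrix}.
\end{equation}
Let $q=\frac12(\max_j\Re\bt_j+\min_j\Re\bt_j)$, so that $2|\Re\bt_j-q|\le\nb$. Let $\De'$ be
the conjugate of $\De$ by the operator $n^qI\oplus n^{-q}I$ on $L^2\oplus L^2$. This operator
commutes with $K$, so $\De'K$ is similar to $\De K$. By \eqref{Dw},
\begin{equation}\label{Dp}
\|\De'_{kl}\|\le c\,n^{\nb-1}w_kw_l .
\end{equation}

\emph{Estimate of $K$.} Since $w_{k+l}\le w_kw_l$, the norm
$\|X\|_w=\sum_k(1+|k|)w_k^2\|X_k\|$ on matrix functions is submultiplicative. We have
$\|V_--V_+\|_w\le2\cdot4^SR$, because $w_k\le2^S$ for $|k|\le p$. Also $\|Z_1^{\pm1}\|_w$ and
$\|Y^{\pm1}\|_w$ are bounded, by \eqref{Y} and the inequality $w_k\le(1+|k|)^S$. Hence
$\|Z^{\pm1}\|_w\le c$. In \eqref{comm} a given value $t=k-l$ occurs for $|t|$ pairs $(k,l)$,
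and these satisfy $|k|,|l|\le|t|$. Therefore
\[
\sum_{k,l}w_kw_l\|[\Pi,Z]_{kl}\|\le\sum_t|t|\,w_t^2\|Z_t\|\le\|Z\|_w .
\]
Multiplying by $Z^{-1}$ and using $w_k\le w_{k-k'}w_{k'}$, we obtain
\begin{equation}\label{Kw}
\sum_{k,l}w_kw_l\|K_{kl}\|\le\|Z^{-1}\|_w\|Z\|_w\le c .
\end{equation}

\emph{The determinant.} Write the traces as sums of products of entries. By \eqref{Dp} and
\eqref{Kw},
\[
|\tr(\De K)^t|\le\bigl(c\,n^{\nb-1}\bigr)^t,\qquad t=1,2,\dots
\]
Since $K$ is diagonal with respect to $L^2\oplus L^2$, only the diagonal entries of
\eqref{Dw} contribute for $t=1$, and $\tr\De K=O(1/n)$. As $\nb<1$, for large $n$ the series
in
\[
\det(I+\lambda\De K)=\exp\sum_{t\ge1}\frac{(-1)^{t-1}\lambda^t}{t}\tr(\De K)^t
\]
converges for $|\lambda|<2$. This identity holds for small $\lambda$, hence also for
$\lambda=1$, and so
\[
\det(I+\De K)=1+O\bigl(n^{-1}+n^{2\nb-2}\bigr).
\]
Insert this into \eqref{exact}, and let $r\to1$ with $n$ and $V$ fixed. By \eqref{dom} the
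symbols converge in $L^1$, and we get
\[
D_n(f)=\cE(V)\prod_{j=0}^mD_n(\varphi_j)\,\bigl(1+O(n^{-1}+n^{2\nb-2})\bigr).
\]
It remains to apply \eqref{Dpure}, noting that a rotation of the symbol does not change $D_n$
and that $a_jb_j=\al_j^2-\bt_j^2$.
\end{proof}

\subsection{Passage to general $V(z)$}
This last step follows \cite[Section 5.5]{DIK}. Let $V$ satisfy \eqref{smooth}, and take
$\ep>0$ so small that $(1-\ep)s>1+\eta$. With $p=n^{1-\ep}$, let
$V^{(n)}=\sum_{|k|\le p}V_kz^k$, and let $f^{(n)}$ be the symbol \eqref{f} with $V^{(n)}$ in
place of $V$. Since $s>1$, Proposition \ref{poly} applies to $f^{(n)}$. Moreover,
\[
\delta:=\sum_{|k|>p}|V_k|=O(p^{-s}),\qquad \cE(V^{(n)})=\cE(V)\bigl(1+O(p^{-s})\bigr).
\]
Heine's formula
\[
D_n(f)=\frac1{n!}\int_{[0,2\pi]^n}\prod_{j<k}|e^{i\phi_j}-e^{i\phi_k}|^2
\prod_{j=1}^nf(e^{i\phi_j})\frac{d\phi_j}{2\pi}
\]
and the bound $|V-V^{(n)}|\le\delta$ give
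\[
|D_n(f)-D_n(f^{(n)})|\le(e^{n\delta}-1)\,D_n(|f^{(n)}|).
\]
By \eqref{phi}, $|f^{(n)}|$ is again of the form \eqref{f}, with data $\Re V^{(n)}$,
$\Re\al_j$, $i\Im\bt_j$. These satisfy the hypotheses of Proposition \ref{poly}, so
\[
D_n(|f^{(n)}|)\le c\,n^{\sum_j[(\Re\al_j)^2+(\Im\bt_j)^2]}
=c\,n^\eta\,\bigl|n^{\sum_j(\al_j^2-\bt_j^2)}\bigr| .
\]
The constant in \eqref{as} is nonzero, and $n\delta\to0$. Replacing $f^{(n)}$ by $f$
therefore adds a relative error $O(n^{1+\eta}p^{-s})=O(n^{1+\eta-s+\ep s})$, which tends to
zero. Since $\ep$ can be taken arbitrarily small, \eqref{as} and \eqref{err} follow. Theorem
\ref{main} is proved. \qed

\end{document}
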